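\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\CM{{\mathcal M}}
\def\CL{{\mathcal L}}
\def\CJ{{\mathcal J}}
\def\CK{{\mathcal K}}
\def\CF{{\mathcal F}}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\i{{\rm i}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{\bf The Support of the Brown Measure\\ without Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the support of the Brown measure of an arbitrary polynomial $T$ in self--adjoint operators with analytic conjugate variables. Such operators include all $q$--Gaussian systems and all bounded free Gibbs laws with a polynomial potential, convex or not. A point lies outside the support if and only if the resolvent of $T$ is $L^2$--bounded near it. For $q$--Gaussians, $-1<q<1$, we prove that the support is the whole spectrum, also for matrices of polynomials. In particular, the Brown measure of a $q$--circular operator fills the disc of radius $(1-q)^{-1/2}$.
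\end{abstract}

\section{Introduction}

Consider a von Neumann algebra $\CM$ with a faithful normal tracial state $\tau$ and Fuglede--Kadison determinant $\Delta$. The Brown measure \cite{Br} of $T\in\CM$ is
\[
\mu_T=\frac1{2\pi}\nabla^2\log\Delta(T-\lambda).
\]
Its support is contained in the spectrum $\sigma(T)$. It is the part of the spectrum to which Haagerup and Schultz \cite{HS2} attach hyperinvariant subspaces, so one would like to know how large it is.

For $R$--diagonal $T$, Haagerup and Larsen \cite{HL}, and Haagerup and Schultz \cite[Theorem~4.17]{HS1} in the unbounded case, found that the answer is given by $L^2$--norms:
\[
\supp(\mu_T)=\{\lambda\in\C\,|\,\|T^{-1}\|_2^{-1}\leq|\lambda|\leq\|T\|_2\}.
\]
For general $T$, let $\sigma_2(T)$ be the complement of the largest open set on which $\|(T-\lambda)^{-1}\|_2$ is locally bounded. Then
\begin{equation}\label{incl}
\supp(\mu_T)\subseteq\sigma_2(T)\subseteq\sigma(T)
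\end{equation}
(cf.\ \cite{HK}, \cite{Zh}), but the first inclusion can be far from an equality. For instance, a shift with independent fair $\{0,1\}$--valued weights has $\mu_T=\delta_0$, although $\|T^n\|_2^{1/n}=2^{-1/2}$ for all $n$.

Equality in \eqref{incl} has been proved for several operators built from free variables, see \cite{HH} and \cite{Mi}. The closest result to ours is the recent theorem of Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite[Theorem~1.3]{CKMYZ} that $\supp(\mu_T)=\sigma(T)$ for every scalar polynomial $T$ in a free semicircular system. These results rest on freeness, which provides a closed equation for the Cauchy transform.

In this paper we replace freeness by regularity. We only assume that the conjugate variables of $X=(X_1,\dots,X_d)$, in Voiculescu's sense, are convergent power series in $X$. This holds for every bounded solution of the Schwinger--Dyson equations of a multi--matrix model with polynomial potential. By Miyagawa and Speicher \cite[section~6]{MS}, it also holds for the $q$--Gaussian systems of \cite{BKS}, for all $-1<q<1$.

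Section~2 contains estimates for the heat semigroup of the free difference quotient $\partial$. In section~3 we use them to show that the regularized resolvents of two inequivalent linear pencils cannot be both large and close to each other in $L^2$. The Dyson equation is replaced here by an approximate Riccati equation along the semigroup, which comes from the fact that $\partial$ sends a resolvent $R$ to $-R\otimes R$ (cf.\ \cite{V2}). In section~4 we observe that a harmonic log--determinant forces the resolvent to move slowly, so that it cannot be large.

In section~5 we deduce that for every polynomial $T=P(X)$,
\[
\supp(\mu_T)=\sigma_2(T)\qquad\text{and}\qquad
\max_{z\in\supp(\mu_T)}|z|=\lim_{n\to\infty}\|T^n\|_2^{1/n}
\]
(Theorem~\ref{A} and Corollary~\ref{radius}). If $P$ is not constant, then $T$ has a non--trivial hyperinvariant subspace.

In section~6 we consider $q$--Gaussians, and free Gibbs laws with potentials close to the quadratic one. For these we prove that
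\[
\supp(\mu_T)=\sigma(T)
\]
for every matrix $T$ of polynomials, and for a class of bounded rational functions (Theorem~\ref{B}). For polynomials without adjoints in $q$--circular operators, the support is connected, and it is a disc in the homogeneous case. We do not know whether $\sigma_2(T)=\sigma(T)$ in the full generality of section~5.

The overall route, from irreducible holomorphic pencils through an $L^2$ inverse to a bounded inverse, is also the one taken in \cite{CKMYZ}, where the last step is Miyagawa's theorem \cite[Theorem~1.1]{Mi}. What is new is the method that carries it out without freeness.

\section{The heat semigroup of a conjugate system}

Let $\CM$ be generated by self--adjoint $X_1,\dots,X_d$, and put $\rho_0=\max_i\|X_i\|$ and $L^2=L^2(\CM,\tau)$. For a power series $f=\sum_wc_ww$ in non--commuting variables $x_1,\dots,x_d$, let $|f|_\rho=\sum_w|c_w|\rho^{\deg w}$. The derivation $\partial_i$ is given by $\partial_ix_j=\delta_{ij}1\otimes1$.

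\begin{definition}\label{def}
We say that $X$ has \emph{analytic conjugate variables} if there are $\rho>\rho_0$ and power series $\xi_i$ with $|\xi_i|_\rho<\infty$, such that
\[
\tau(\xi_i(X)f(X))=(\tau\otimes\tau)\big((\partial_if)(X)\big)
\]
for all polynomials $f$ and $1\leq i\leq d$.
\end{definition}

This is assumed throughout the paper. Put $\ell_i=(\tau\otimes1)\partial_i$ and $r_i=(1\otimes\tau)\partial_i$. By \cite[section~4]{V1}, $\partial=(\partial_i)_i:L^2\to(L^2\otimes L^2)^d$ is well defined and closable on the polynomials, and
\begin{equation}\label{adj}
\partial_i^*(a\otimes b)=a\xi_ib-r_i(a)b-a\ell_i(b)
\end{equation}
for polynomials $a,b$. We denote the closure by $\partial$ as well, and we put
\[
\CL=\partial^*\partial,\qquad P_s=\e^{-s\CL},\qquad H=\CL\otimes1+1\otimes\CL.
\]
The contractions $P_s$ fix $1$, preserve $\tau$ and commute with $F\mapsto F^*$. In this section, constants $C$ depend only on $X$.

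\begin{lemma}\label{core}
The polynomials form a core for $\CL$.
\end{lemma}

\begin{proof}
Fix $\rho_1\in(\rho_0,\rho)$. If $w$ is a monomial of degree $n$ and $\rho_1\leq t\leq\rho$, then $|\ell_i(w)|_t$ and $|r_i(w)|_t$ are at most $t^n/(t-\rho_0)$. Hence $|\CL w|_t\leq Cnt^n$ by \eqref{adj}, and
\[
|\CL f|_t\leq C(t'-t)^{-1}|f|_{t'},\qquad \rho_1\leq t<t'\leq\rho.
\]
Thus the series with $|f|_t<\infty$ for some $t>\rho_1$ give a dense $\CL$--invariant subspace of $\dom\CL$, in which the polynomials are dense for the graph norm. Iteration gives $|\CL^nf|_{\rho_1}\leq(C_fn)^n$ for such $f$, so Nelson's theorem on analytic vectors applies.
\end{proof}

Let $(a\otimes b)\#(a'\otimes b')=aa'\otimes b'b$, and define $(\CJ u)_j=\sum_iu_i\#\partial_j\xi_i$. This is a bounded operator on $(L^2\otimes L^2)^d$, because $\partial_j\xi_i$ has finite projective norm. Part (ii) of the next lemma is Dabrowski's almost commutation relation \cite[Lemma~19]{Da}. We include the short proof.

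\begin{lemma}\label{bochner}
\begin{itemize}
\item[(i)] If $u\in(\dom H^{1/2})^d$, then $u\in\dom\partial^*$ and
\begin{equation}\label{iso}
\begin{split}
\|\partial^*u\|_2^2&=2\,{\rm Re}\sum_{i,j}\<(\partial_j\otimes1)u_i,(1\otimes\partial_i)u_j\>+\<\CJ u,u\>\\
&\leq\|H^{1/2}u\|_2^2+C\|u\|_2^2.
\end{split}
\end{equation}
\item[(ii)] If $F\in\dom\CL^{3/2}$, then $\partial F\in(\dom H)^d$ and $\partial\CL F=(H+\CJ)\partial F$.
\item[(iii)] For $F\in\dom\partial$ and $s>0$,
\[
\|\partial P_sF-(P_s\otimes P_s)\partial F\|_2\leq C\sqrt s\,\|F\|_2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Apply $\partial_j$ to \eqref{adj} and use the coassociativity $(\partial_j\otimes1)\partial_i=(1\otimes\partial_i)\partial_j$. For tensors of polynomials $u_i$ this gives
\[
\partial_j\partial^*u=\sum_i\big[(1\otimes\partial_i^*)(\partial_j\otimes1)u_i+(\partial_i^*\otimes1)(1\otimes\partial_j)u_i\big]+(\CJ u)_j.
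\]
Pairing with $u_j$ and summing, we get \eqref{iso} on a core for $H^{1/2}$, and (i) follows. With $u=\partial F$, coassociativity gives (ii) for polynomials $F$. Then, by (i) and Lemma~\ref{core},
\[
\<\CL F,\partial^*v\>=\<\partial F,Hv\>+\<\CJ\partial F,v\>,\qquad F\in\dom\CL,\quad v\in(\dom H)^d.
\]
Since $H$ is self--adjoint, this proves (ii). By Duhamel's formula,
\[
(P_s\otimes P_s)\partial F-\partial P_sF=\int_0^s\e^{-(s-u)H}\CJ\partial P_uF\,\d u,
\]
and (iii) follows from $\|\partial P_uF\|_2\leq u^{-1/2}\|F\|_2$.
\end{proof}

The next estimate says that smoothing one leg of $\partial$ is enough to make it bounded.

\begin{prop}\label{oneleg}
For $F\in\dom\partial$ and $0<s\leq1$,
\[
\|(P_s\otimes1)\partial F\|_2^2\leq\frac Cs\|F\|_2^2 .
\]
In particular, $\ell_i$ and $r_i$ are bounded on $L^2$.
\end{prop}

\begin{proof}
Let $\Pi_x=1_{[0,x]}(\CL)$. Fix $z>0$, and let $\kappa$ be the least constant such that
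\[
\|\partial^*(\Pi_x\otimes\Pi_z)\|\leq\kappa\sqrt x,\qquad x\geq1.
\]
It is finite by \eqref{iso}. Cutting the spectrum of $\CL$ at the points $2^nx$, $n\geq0$, we find that
\begin{equation}\label{dyadic}
\|\partial^*((x+\CL)^{-1}\otimes\Pi_z)\|\leq\sum_{n\geq0}\frac{\kappa\sqrt{2^nx}}{2^{n-1}x}\leq C\kappa x^{-1/2}.
\end{equation}
Moreover, by Lemma~\ref{bochner}~(ii),
\begin{equation}\label{middle}
\|(1\otimes(x+\CL))\partial\Pi_x\|\leq\|(x+H)\partial\Pi_x\|\leq Cx^{3/2}.
\end{equation}
Let $u=(\Pi_x\otimes\Pi_z)u$. Apply \eqref{middle} to the first two legs of $(\partial_j\otimes1)u_i$ and \eqref{dyadic} to the last two. This gives
\[
\Big\|\sum_i(1\otimes\partial_i^*)(\partial_j\otimes1)u_i\Big\|_2\leq C\kappa x\|u\|_2 .
\]
The identity in \eqref{iso} now shows that $\|\partial^*u\|_2^2\leq C(\kappa+1)x\|u\|_2^2$. Hence $\kappa^2\leq C(\kappa+1)$, so $\kappa$ is bounded independently of $z$.

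Taking adjoints and letting $z\to\infty$, we get $\|(\Pi_x\otimes1)\partial F\|_2^2\leq Cx\|F\|_2^2$. The estimate follows, because $P_{2s}\leq\sum_{n\geq0}\e^{-2n}\Pi_{(n+1)/s}$. Finally, $\ell_i=(\tau\otimes1)(P_1\otimes1)\partial_i$ and $r_i(F)=\ell_i(F^*)^*$.
\end{proof}

\begin{cor}\label{comm}
For $F\in L^2$ and $s>0$,
\[
\|P_s(FX_i)-(P_sF)X_i\|_2\leq C\int_0^s\|P_uF\|_2\,\d u .
\]
\end{cor}

\begin{proof}
For a polynomial $F$, \eqref{adj} gives $\CL(FX_i)-(\CL F)X_i=F\xi_i-2r_i(F)$. The right--hand side is a bounded operator applied to $F$. By Lemma~\ref{core} the identity extends to $\dom\CL$, and Duhamel's formula gives the result.
\end{proof}

\section{Resolvents of irreducible pencils}

By a \emph{pencil} we mean an expression $L=1+\sum_{i=1}^dA_ix_i$ with $A_i\in M_k(\C)$. It is \emph{irreducible} if the non--empty words in $A_1,\dots,A_d$ span $M_k(\C)$. We write $L$ for $L(X)\in M_k(\CM)$ when no confusion can arise, and we put $A_0=1$ and $X_0=1$.

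Mai, Speicher and Yin \cite{MSY} proved that every full matrix over the free algebra has trivial kernel when it is evaluated at a tuple with conjugate variables. A pencil is full, since $L(0)=1$. Hence $\ker L(X)=0$.

Operators on $L^2$ act entrywise on matrices. We let $E={\rm id}\otimes\tau$ and $\|Y\|_2^2=\sum_{a,b}\|Y_{ab}\|_2^2$. For matrices $Y,Y'$ with entries in Hilbert spaces, put
\[
(Y\odot Y')_{ab}=\sum_cY_{ac}\otimes Y'_{cb},\qquad
K_Y(Z)_{aa'}=\sum_{b,b'}Z_{bb'}\<Y_{ab},Y_{a'b'}\>,
\]
where $Z$ is a scalar matrix. Then $K_Y$ is a positive map and $K_{Y\odot Y'}=K_YK_{Y'}$. If $Y$ has entries in $L^2$, then $K_Y(Z)=E(YZY^*)$, and $K_{Y^*}$ is the adjoint of $K_Y$ with respect to $\Tr$.

For a pencil $L$ and $0<\eta\leq1$, let $h=L^*L+\eta^2$, $g=LL^*+\eta^2$, and
\[
R=R_\eta(L)=\begin{pmatrix}-\i\eta&L\\L^*&-\i\eta\end{pmatrix}^{-1}
=\begin{pmatrix}\i\eta g^{-1}&g^{-1}L\\h^{-1}L^*&\i\eta h^{-1}\end{pmatrix}.
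\]
Write $R^{-1}=\sum_{i=0}^dB_iX_i$ with $B_i\in M_{2k}(\C)$, so that $B_i=B_i^*$ for $i\geq1$. Approximating $(t-\i\eta)^{-1}$ by polynomials in a complex neighbourhood of a real interval, we see that the entries of $R$ lie in $\dom\partial$ and that
\begin{equation}\label{grouplike}
\partial_iR=-RB_i\odot R,\qquad\partial_iR^*=-R^*B_i\odot R^*.
\end{equation}
Put $\Theta(Z)=\sum_{i\geq1}B_iZB_i$, $\Lambda=\|R\|_2$, and
\[
\Gamma=E(RR^*)=E(R^*R)=\begin{pmatrix}\beta&0\\0&\alpha\end{pmatrix},\qquad
\alpha=E(h^{-1}),\quad\beta=E(g^{-1}).
\]
Note that $\Lambda^2=2\Tr\alpha=2\Tr\beta$.

For the rest of this section, $\CK$ is a compact set of irreducible pencils of size $k$, and the constants $c,C>0$ depend only on $X$ and $\CK$. By irreducibility and compactness, $\Theta(1)\geq c$ on $\CK$.

\begin{prop}\label{harnack}
For $L\in\CK$ and $\eta,s\in(0,1]$,
\[
c\Lambda^2\leq\Gamma\leq\Lambda^2,\qquad\|P_sR\|_2^2\leq\frac Cs,\qquad\Lambda^2\leq\frac C\eta .
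\]
\end{prop}

\begin{proof}
Apply Proposition~\ref{oneleg} to the entries of the row $v^*R$, $v\in\C^{2k}$, and add up. By \eqref{grouplike},
\begin{equation}\label{ward}
K_{P_sR}(\Theta(\Gamma))\leq\frac Cs\,\Gamma .
\end{equation}
Suppose we know that $\Gamma\geq c\Lambda^2$. Then $\Theta(\Gamma)\geq c\Lambda^2$, and \eqref{ward} gives the second estimate. The third follows from it, because $\eta\Gamma={\rm Im}\,E(R)={\rm Im}\,E(P_1R)$. Since the adjoint of an irreducible pencil is irreducible, it remains to show that $\|\alpha\|\,\|\alpha^{-1}\|$ is bounded.

Put $Q=h^{-1}L^*$ and $\omega=1+\sum_{i\geq1}A_i\alpha A_i^*$. The lower right block of \eqref{ward}, together with $K_{P_sQ}(1)\leq E(QQ^*)\leq\alpha$, gives $K_{P_sQ}(\omega)\leq C\alpha/s$. Moreover, $h^{-1/2}=Lh^{-1/2}-\sum_{i\geq1}X_iA_ih^{-1/2}$ and $\|Lh^{-1/2}\|\leq1$, so $\alpha\leq C\omega$. Thus
\begin{equation}\label{omega}
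A_i\alpha A_i^*\leq C\omega,\qquad0\leq i\leq d.
\end{equation}
Now rescale by putting
\[
\tilde L=\omega^{-1/2}L\alpha^{1/2},\qquad\tilde Q=\alpha^{-1/2}Q\omega^{1/2}.
\]
The coefficients of $\tilde L$ are bounded by \eqref{omega}, and $\|P_s\tilde Q\|_2^2\leq C/s$. We have $\tilde Q\tilde L=1-\eta^2\alpha^{-1/2}h^{-1}\alpha^{1/2}$ and $\|\alpha^{-1/2}h^{-1/2}\|_2^2=k$. Hence, by Corollary~\ref{comm},
\begin{equation}\label{leftinv}
\|(P_s\tilde Q)\tilde L-1\|_2\leq C\sqrt s+C\eta\|\alpha\|^{1/2}.
\end{equation}

Assume that $\|\alpha_n\|\,\|\alpha_n^{-1}\|\to\infty$ along a sequence $(L_n,\eta_n)$. Since $c\leq\alpha_n\leq\eta_n^{-2}$, we have $\eta_n\to0$. After passing to a subsequence, $L_n\to L_\infty\in\CK$, $\tilde L_n\to\tilde L_\infty$, and the matrices $\alpha_n/\|\alpha_n\|$ and $\omega_n/\|\alpha_n\|$ converge. Let $V$ and $W$ be the ranges of the last two limits.

Then $0\neq V\neq\C^k$. By \eqref{omega}, $W$ contains $V$ and its images under the coefficients of $L_\infty$. Irreducibility gives $\dim W>\dim V$. Let $V_n$ be spanned by the top $\dim V$ eigenvectors of $\alpha_n$, and $W_n$ by the top $\dim W$ eigenvectors of $\omega_n$. Then $\alpha_n=o(\|\alpha_n\|)$ on $V_n^\perp$, while $\omega_n$ is at least a fixed multiple of $\|\alpha_n\|$ on $W_n$. It follows that all coefficients of $\tilde L_\infty$ map $V^\perp$ into $W^\perp$. The kernel projection $p$ of $\tilde L_\infty(X)$ therefore satisfies
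\[
\|p\|_2^2\geq\dim V^\perp-\dim W^\perp\geq1 .
\]

On the other hand, for each fixed $\eta>0$,
\[
\limsup_n\eta_n^2\Tr\alpha_n\leq\eta^2(\Tr\otimes\tau)\big((L_\infty^*L_\infty+\eta^2)^{-1}\big).
\]
As $\ker L_\infty(X)=0$, this shows that $\eta_n^2\|\alpha_n\|\to0$. Fix a small $s$. By \eqref{leftinv} and the bound on $\|P_s\tilde Q_n\|_2$, we get $\|(P_s\tilde Q_n)\tilde L_\infty-1\|_2<1$ for large $n$. Multiplying by $p$ from the right gives $\|p\|_2<1$, a contradiction.
\end{proof}

We show next that $\sqrt{2s}\,(P_s\otimes1)\partial$ is almost isometric on the entries of a large resolvent.

\begin{lemma}\label{riccati}
Let $\Lambda\geq1$, and let $G$ be a square matrix with entries in $\dom\partial$. Suppose that $\partial_iG=-GB_i\odot G$ for self--adjoint scalar matrices $B_i$, and that
\[
\|B_i\|\leq C_0,\qquad\|P_uG\|_2^2\leq C_0\min\{\Lambda^2,u^{-1}\},\quad0<u\leq1.
\]
There are $C_1,m\geq1$, depending only on $X$, $C_0$ and the size of $G$, such that for $1\leq t\leq\Lambda^{2/(m+1)}$ and $s=t\Lambda^{-2}$,
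\[
\Big\|2s\sum_iK_{(P_s\otimes1)\partial_iG}-K_G\Big\|\leq C_1\frac{\Lambda^2}t .
\]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $C_0$. Write $K_u=K_{P_uG}$, and define $\Theta$ from the $B_i$ as above. Then
\[
\sum_iK_{(P_u\otimes P_u)\partial_iG}=K_u\Theta K_u,\qquad
\sum_iK_{(P_u\otimes1)\partial_iG}=K_u\Theta K_0 .
\]
We have $\frac{\d}{\d u}K_u=-2\sum_iK_{\partial_iP_uG}$ and $\|\partial P_uG\|_2\leq C\Lambda u^{-1/2}$. Lemma~\ref{bochner}~(iii) therefore gives
\[
\frac{\d}{\d u}K_u=-2K_u\Theta K_u+e_u,\qquad\|e_u\|\leq C\Lambda^2,\quad0<u\leq1.
\]
Put $\phi_u=K_u(1+2u\Theta K_0)-K_0$. Then $\phi_0=0$ and
\[
\frac{\d}{\d u}\phi_u=-2K_u\Theta\phi_u+e_u(1+2u\Theta K_0).
\]
Let $1\leq t\leq\Lambda^2$. For $u\leq s$ the last term has norm at most $C\Lambda^2t$, and $\int_0^s\|K_u\|\,\d u\leq C(1+\log t)$. By Gronwall's inequality, $\|\phi_s\|\leq Ct^m$ for some $m\geq1$. Hence
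\[
\|2sK_s\Theta K_0-K_0\|\leq\|\phi_s\|+\|K_s\|\leq Ct^m+C\Lambda^2/t,
\]
and $t^m\leq\Lambda^2/t$ in the stated range.
\end{proof}

For pencils $L,L'$ of size $k$, put
\[
{\rm sep}(L,L')=\min_{\|Z\|=1}\ \max_{1\leq i\leq d}\|A_iZ-ZA_i'\| .
\]
By Schur's lemma, two irreducible pencils are similar if and only if this number is zero. The following estimate is the main step of the paper.

\begin{thm}\label{decor}
There are $c_0,\gamma,C>0$ with the following property. If $L,L'\in\CK$, $0<\eta\leq1$ and
\[
\|R_\eta(L)-R_\eta(L')\|_2\leq c_0\|R_\eta(L)\|_2,
\]
then ${\rm sep}(L,L')\leq C\|R_\eta(L)\|_2^{-\gamma}$.
\end{thm}

\begin{proof}
Primes refer to $L'$. We may assume that $\Lambda$ is large, since ${\rm sep}$ is bounded on $\CK\times\CK$. Take $c_0\leq\frac12$, so that $\Lambda'$ is comparable to $\Lambda$. Put
\[
Z=E(RR'^*)\Gamma'^{-1},\qquad W=R-ZR',\qquad\Omega=E(WW^*).
\]
Then $E(WR'^*)=0$ and $Z-1=E((R-R')R'^*)\Gamma'^{-1}$. By Proposition~\ref{harnack}, we can fix $c_0$ so that $\|Z-1\|\leq\frac12$. In particular, $\|\Omega\|\leq C\Lambda^2$.

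By Proposition~\ref{harnack}, Lemma~\ref{riccati} applies to $R\oplus R'$ and to $R^*$. Choose a common $m$, and put
\[
t=\Lambda^{2/(m+1)},\qquad s=t\Lambda^{-2}\leq t^{-1},\qquad U=P_sR,\qquad U'=P_sR'.
\]
The lemma for $R^*$, evaluated at the identity matrix, says that
\begin{equation}\label{leftfix}
2sK_{U^*}(\Theta(\Gamma))=\Gamma+O(\Lambda^2/t).
\end{equation}
Since $t$ is large, $\Gamma\geq c\Lambda^2$ and $\Theta(\Gamma)\leq C\Lambda^2$, it follows that
\begin{equation}\label{Ulow}
E(U^*U)\geq c/s .
\end{equation}
The matrix $W$ arises from $R\oplus R'$ by multiplication with bounded scalar matrices on both sides. Hence the lemma for $R\oplus R'$ gives
\[
2s\sum_iK_{(P_s\otimes1)\partial_iW}(1)=\Omega+O(\Lambda^2/t).
\]
Put $Y_i=UB_iZ-ZU'B_i'$ for $0\leq i\leq d$. By \eqref{grouplike},
\[
(P_s\otimes1)\partial_iW=-UB_i\odot W-Y_i\odot R',\qquad i\geq1.
\]
There are no cross terms, because $E(WR'^*)=0$. Thus
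\[
2sK_U(\Theta(\Omega))+2s\sum_{i\geq1}K_{Y_i}(\Gamma')=\Omega+O(\Lambda^2/t).
\]
Multiply by $\Theta(\Gamma)$ and take the trace. By \eqref{leftfix}, the first term becomes
\[
\Tr\big(2sK_{U^*}(\Theta(\Gamma))\,\Theta(\Omega)\big)=\Tr(\Theta(\Gamma)\Omega)+O(\Lambda^4/t),
\]
which cancels the main term on the right. Since $\Theta(\Gamma)\geq c\Lambda^2$ and $\Gamma'\geq c\Lambda^2$, we obtain
\begin{equation}\label{Ysmall}
s\|Y_i\|_2^2\leq C/t
\end{equation}
for $i\geq1$.

Next, $RB_0=1-\sum_{i\geq1}RB_iX_i$. By Corollary~\ref{comm} and Proposition~\ref{harnack},
\[
UB_0=1-\sum_{i\geq1}UB_iX_i+O(\sqrt s)
\]
in $L^2$, and likewise for $U'$. Hence $Y_0=-\sum_{i\geq1}Y_iX_i+O(\sqrt s)$, so \eqref{Ysmall} holds for $i=0$ too.

Let $Z'=E(U^*U)^{-1}E(U^*ZU')$. By \eqref{Ulow}, \eqref{Ysmall} and the bounds $\|U\|_2^2,\|U'\|_2^2\leq C/s$, we have $\|Z'\|\leq C$ and
\[
B_iZ-Z'B_i'=E(U^*U)^{-1}E(U^*Y_i)=O(t^{-1/2}),\qquad0\leq i\leq d.
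\]
Look at the upper right $k\times k$ blocks, and recall that $\eta\leq C\Lambda^{-2}$. For $i=0$ we get $Z_{22}-Z'_{11}=O(t^{-1/2})$, and for $i\geq1$ we get $A_iZ_{22}-Z'_{11}A_i'=O(t^{-1/2})$. Since $\|Z_{22}\|\geq\frac12$, the theorem holds with $\gamma=1/(m+1)$.
\end{proof}

\section{Pencils with harmonic log--determinant}

\begin{lemma}\label{w}
Let $\lambda\mapsto F_\lambda\in M_k(\CM)$ be holomorphic on an open set $D\subseteq\C$, and define $h,g,R_\eta$ from $F_\lambda$ as in section~3. Then
\begin{equation}\label{lap}
\nabla^2(\Tr\otimes\tau)(\log h)=4\eta^2(\Tr\otimes\tau)(h^{-1}\dot F^*g^{-1}\dot F)\geq0,
\end{equation}
where $\dot F=\d F/\d\lambda$. If $\log\Delta(F_\lambda)$ is harmonic on $D$, then the functions
\[
w_\eta(\lambda)=\eta^{-2}\int_0^\eta y\,\|R_y(F_\lambda)\|_2^2\,\d y
\]
are smooth, increase to $\|F_\lambda^{-1}\|_2^2$ as $\eta\searrow0$, and satisfy
\begin{equation}\label{energy}
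\Big\|\frac{\partial}{\partial({\rm Re}\,\lambda)}R_\eta(F_\lambda)\Big\|_2^2\leq\nabla^2w_\eta(\lambda).
\end{equation}
In this case, if $\|F_\lambda^{-1}\|_2$ is locally bounded off a closed discrete subset of $D$, then it is locally bounded on $D$.
\end{lemma}

\begin{proof}
Formula \eqref{lap} is the computation in the proof of \cite[Lemma~2.8]{HS1}, which only uses that $F$ is holomorphic. We have
\[
\eta^2w_\eta=(\Tr\otimes\tau)\big(\log(1+\eta^2|F|^{-2})\big)=(\Tr\otimes\tau)(\log h)-2k\log\Delta(F).
\]
This gives smoothness and the monotone limit. Since $R^*R=RR^*={\rm diag}(g^{-1},h^{-1})$, both $\partial R/\partial\lambda$ and $\partial R/\partial\overline\lambda$ have squared norm $(\Tr\otimes\tau)(h^{-1}\dot F^*g^{-1}\dot F)$. This proves \eqref{energy}. The last statement follows from the maximum principle for the subharmonic functions $w_\eta$.
\end{proof}

\begin{thm}\label{pencil}
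Let $(L_\lambda)_{\lambda\in D}$ be a holomorphic family of irreducible pencils on an open disc $D$, not all similar to each other. If $\log\Delta(L_\lambda(X))$ is harmonic on $D$, then $\|L_\lambda(X)^{-1}\|_2$ is locally bounded on $D$.
\end{thm}

\begin{proof}
The linear map $Z\mapsto(A_i(\lambda)Z-ZA_i(\mu))_i$ is injective for some $(\lambda,\mu)$. So it has a maximal minor $\psi(\lambda,\mu)$ which is not identically zero. Write $\psi=(\lambda-\mu)^j\psi_0$, where $\psi_0$ is holomorphic and $\psi_0(\lambda,\lambda)\not\equiv0$. By Lemma~\ref{w}, it suffices to prove boundedness near a point $\lambda_0$ with $\psi_0(\lambda_0,\lambda_0)\neq0$.

Let $D_\varrho=B(\lambda_0,\varrho)$, and choose $r$ so small that $\overline{D_r}\subseteq D$ and
\[
{\rm sep}(L_\lambda,L_\mu)\geq c|\lambda-\mu|^j,\qquad\lambda,\mu\in\overline{D_r}.
\]
Write $R_\eta(\lambda)=R_\eta(L_\lambda)$. Apply Theorem~\ref{decor} with $\CK=\{L_\lambda\,|\,\lambda\in\overline{D_r}\}$, and put $n=2j/\gamma$. Whether or not the hypothesis of that theorem holds for the pair $L_\lambda,L_{\lambda+\eps}$, we get
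\[
\|R_\eta(\lambda)\|_2^2\leq C\eps^{-n}+c_0^{-2}\|R_\eta(\lambda+\eps)-R_\eta(\lambda)\|_2^2
\]
whenever $\eps>0$ and $\lambda,\lambda+\eps\in D_r$.

Let $r/2\leq\varrho<\varrho+\delta\leq r$ and $\eps\leq\delta/2$. We integrate over $D_\varrho$, use \eqref{energy}, and then integrate by parts against a cut--off function:
\begin{equation}\label{cacc}
\begin{split}
\int_{D_\varrho}\|R_\eta\|_2^2&\leq C\eps^{-n}+C\eps^2\int_{D_{\varrho+\delta/2}}\nabla^2w_\eta\\
&\leq C\eps^{-n}+C\frac{\eps^2}{\delta^2}\int_{D_{\varrho+\delta}}w_\eta .
\end{split}
\end{equation}
Fix $\eta_0\in(0,1]$ and put
\[
I(\varrho)=\sup_{0<\eta\leq\eta_0}\frac\eta{\eta_0}\int_{D_\varrho}\|R_\eta\|_2^2 .
\]
This is finite by the last estimate in Proposition~\ref{harnack}. By the definition of $w_\eta$, we have $\frac\eta{\eta_0}\int_{D_\varrho}w_\eta\leq I(\varrho)$ for $\eta\leq\eta_0$. Taking for $\eps$ a sufficiently small fixed multiple of $\delta$ in \eqref{cacc}, we get
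\[
I(\varrho)\leq C\delta^{-n}+2^{-n-1}I(\varrho+\delta),
\]
with $C$ independent of $\eta_0$. Iterate this from $\varrho=r/2$ with $\delta=r/4,r/8,\dots$ Since $I(r)<\infty$, we obtain $I(r/2)\leq C$.

Thus $\int_{D_{r/2}}\|R_{\eta_0}\|_2^2\leq C$ for all $\eta_0$, and so $\int_{D_{r/2}}w_\eta\leq C$ for all $\eta$. The functions $w_\eta$ are non--negative and subharmonic, hence uniformly bounded on $D_{r/4}$. Now let $\eta\searrow0$.
\end{proof}

\section{The support of the Brown measure}

\begin{definition}
We call $T\in M_m(\CM)$ \emph{rational} if $T=aL(X)^{-1}b$, where $a,b$ are rectangular scalar matrices and $L$ is a pencil for which $L(X)$ has a bounded inverse.
\end{definition}

Every square matrix $P$ of polynomials has a realization $P=aL^{-1}b$ in which the matrices $A_1,\dots,A_d$ are strictly upper triangular. Hence $P(X)$ is rational.

For rational $T$, consider the pencils
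\[
N_\lambda=(1-\lambda^{-1}ba)^{-1}(L-\lambda^{-1}ba),
\]
whose coefficients are rational functions of $\lambda$. Compare the two Schur complements of $\left(\begin{smallmatrix}L&b\\a&\lambda\end{smallmatrix}\right)$, using \cite[Proposition~2.24]{HS1} for the determinant of a triangular matrix. Off a finite set of $\lambda$, we find that
\begin{equation}\label{schur1}
k\log\Delta(N_\lambda(X))-m\log\Delta(T-\lambda)\quad\text{is harmonic,}
\end{equation}
and that, as affiliated operators,
\begin{equation}\label{schur2}
(\lambda-T)^{-1}=\lambda^{-1}+\lambda^{-2}aN_\lambda(X)^{-1}(1-\lambda^{-1}ba)^{-1}b .
\end{equation}

\begin{prop}\label{blocks}
Let $T$ be rational. There is a finite set $\CF$ such that the following holds on every open disc $D\subseteq\C\setminus\CF$.
\begin{itemize}
\item[(i)] $N_\lambda$ is holomorphically similar to a block upper triangular pencil. Each diagonal block $N^j_\lambda$ is either identically $1$ or irreducible for all $\lambda\in D$.
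\item[(ii)] If $\mu_T(D)=0$, then $\|N^j_\lambda(X)^{-1}\|_2$ is locally bounded on $D$ for every $j$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Take a composition series for the coefficients of $N_\lambda$ over the algebraic closure of $\C(\lambda)$. By Burnside's theorem, the coefficients of each diagonal block either vanish or generate the full matrix algebra. The latter is witnessed by a non--zero determinant. Only finitely many algebraic functions are involved. Let $\CF$ contain their branch points and poles, the zeros of these determinants and of the determinant of the similarity, and the points excluded above. On $D$ we can then choose a holomorphic branch of the whole decomposition.

(ii) By \eqref{schur1}, a linear combination of the functions $\log\Delta(N^j_\lambda(X))$ with positive coefficients is harmonic on $D$. They are subharmonic by \eqref{lap}, so each of them is harmonic. If an irreducible block is not constant up to similarity on $D$, Theorem~\ref{pencil} applies.

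Otherwise the traces of all words in its coefficients are constant on $D$. Being algebraic functions, they are constant on every branch. An irreducible pencil is determined up to similarity by these traces, so $N^j_\lambda$ is similar to a diagonal block of $N_\mu$ with $|\mu|$ large. For such $\mu$, $N_\mu(X)$ is invertible. Over a finite von Neumann algebra, the diagonal blocks of an invertible triangular matrix are invertible. Hence $N^j_\lambda(X)$ is invertible for all $\lambda\in D$, and (ii) holds in this case too.
\end{proof}

We need two algebraic results. A non--constant polynomial $P\in\C\<x_1,\dots,x_d\>$ is \emph{composite} if $P=f(Q)$ for some polynomial $Q$ and some $f\in\C[z]$ of degree at least 2. If $P$ is not composite, then $P-\lambda$ is irreducible in the free algebra for all but finitely many $\lambda$ (Vol\v ci\v c \cite[Theorem~3.2]{Vo}). If a polynomial is irreducible, then its determinant on tuples of $n\times n$ matrices is an irreducible polynomial in their entries for all large $n$ (Helton, Klep and Vol\v ci\v c \cite[Theorem~2.9]{HKV}).

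\begin{thm}\label{A}
Suppose that $X$ has analytic conjugate variables, and let $T=P(X)$ with $P\in\C\<x_1,\dots,x_d\>$. Then
\[
\supp(\mu_T)=\sigma_2(T).
\]
\end{thm}

\begin{proof}
We first recall why $\supp(\mu_T)\subseteq\sigma_2(T)$. For $F_\lambda=T-\lambda$, the right--hand side of \eqref{lap} is at most $4\tau(\eta^2h^{-2})\leq4\|(T-\lambda)^{-1}\|_2^2$. Off $\sigma_2(T)$ it tends to zero pointwise and locally boundedly as $\eta\searrow0$. So $\mu_T$ vanishes there.

For the converse we may assume that $P$ is not constant. By Lemma~\ref{w}, it suffices to prove that $\sigma_2(T)\setminus\supp(\mu_T)$ is finite.

Suppose first that $P$ is not composite, and use a strictly upper triangular realization. For a tuple $Y$ of $n\times n$ matrices, $\det L(Y)=1$. Hence $\prod_j\det N^j_\lambda(Y)$ equals $\det(P(Y)-\lambda)$ up to a non--zero factor independent of $Y$.

Each irreducible block contributes a non--constant factor for large $n$. Indeed, let $A_i$ denote its coefficients. Some word $A_{i_1}\cdots A_{i_p}$ has non--zero trace. Put $Y_i=\sum_{l:\,i_l=i}e_{l,l+1}$, with indices modulo $p$. Then $(\sum_iA_i\otimes Y_i)^p$ has non--zero trace, so $\det N^j_\lambda(zY\oplus0)$ is not constant in $z$.

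By the two results just quoted, there is therefore at most one irreducible block. Consequently, every entry of $N_\lambda(X)^{-1}$ is a finite sum of products of polynomials in $X$ and at most one entry of the inverse of that block. The coefficients are holomorphic in $\lambda$. By Proposition~\ref{blocks}~(ii) and \eqref{schur2}, $\sigma_2(T)\subseteq\supp(\mu_T)\cup\CF$.

In general, write $P=f(Q)$ with $Q$ not composite. By \cite[Theorem~4.1]{Br}, $\supp(\mu_T)=f(\supp(\mu_{Q(X)}))$. Let $\lambda\notin\supp(\mu_T)$ be a regular value of $f$. The roots $z_l$ of $f-\lambda$ lie outside $\supp(\mu_{Q(X)})=\sigma_2(Q(X))$, and
\[
(T-\lambda)^{-1}=\sum_lf'(z_l)^{-1}(Q(X)-z_l)^{-1}.
\]
The roots depend continuously on $\lambda$, so $\lambda\notin\sigma_2(T)$.
\end{proof}

\begin{cor}\label{radius}
With $T$ as in Theorem~\ref{A},
\[
\max_{z\in\supp(\mu_T)}|z|=\lim_{n\to\infty}\|T^n\|_2^{1/n}.
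\]
If $P$ is not constant, then $\mu_T$ is not a Dirac measure, and $T$ has a non--trivial hyperinvariant subspace.
\end{cor}

\begin{proof}
Denote the left--hand side by $r$. On $\{|\lambda|>r\}$ the resolvent is locally bounded in $L^2$. By the resolvent identity it is weakly continuous, and then weakly holomorphic, in $L^2$. So its Laurent series at infinity converges in $L^2$ for $|\lambda|>r$, which gives $\limsup\|T^n\|_2^{1/n}\leq r$. Conversely, $\|T^n\|_2^2\geq\int|z|^{2n}\,\d\mu_T(z)$ by \cite[Proposition~2.15 and Theorem~2.19]{HS1}.

Let $w$ be a monomial of maximal degree $p\geq1$ in $P$, with coefficient $c_w\neq0$. For $z\in\C$, the coefficient of $w^n$ in $(P-z)^n$ is $c_w^n$. Apply to $(T-z)^n$ the operators $\ell_i$ that correspond to the successive letters of $w^n$. The result is the constant $c_w^n$. By Proposition~\ref{oneleg}, $\|(T-z)^n\|_2\geq C^{-pn}|c_w|^n$. Hence $\mu_T\neq\delta_z$, and the last assertion follows from the main theorem of \cite{HS2}.
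\end{proof}

\section{Properties of $q$--Gaussian operators}

Let $-1<q<1$, and let $S=(S_1,\dots,S_n)$ be a $q$--Gaussian system \cite{BKS}. For $F\in W^*(S)$, let $F_\nu$ be the component of $F$ in the $\nu$--particle space. Bo\.zejko's inequality \cite{Bo} states that
\begin{equation}\label{boz}
\|F_\nu\|\leq C_q(\nu+1)\|F_\nu\|_2 .
\end{equation}
In addition to Definition~\ref{def}, we now assume that
\begin{equation}\label{G}
X_i=f_i(S),\quad\text{where }|f_i|_{\rho'}<\infty\text{ for some }\rho'>\max_j\|S_j\|.
\end{equation}
Both assumptions hold for $X=S$, by \cite[section~6]{MS}. By the free monotone transport of Guionnet and Shlyakhtenko \cite{GS}, they also hold, with $q=0$, for the free Gibbs law with potential $\frac12\sum_ix_i^2+\eps V$, where $V$ is a self--adjoint polynomial and $\eps$ is small.

For a semicircular system, the next proposition goes back to Miyagawa \cite{Mi}.

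\begin{prop}\label{bounded}
Assume \eqref{G}. If $L$ is a pencil and $\|L(X)^{-1}\|_2<\infty$, then $L(X)^{-1}$ is bounded.
\end{prop}

\begin{proof}
Extend $S=S^{(0)}$ to a $q$--Gaussian system $(S^{(0)},\dots,S^{(4)})$ with $5n$ elements. The group $O(5)$ acts by second quantization. For $1\leq p\leq4$, let $\delta_p$ be the derivation that generates the rotations in the $(0,p)$--plane. Thus $\delta_pS^{(0)}=S^{(p)}$ and $\delta_pS^{(l)}=0$ for $l\neq0,p$.

On the Fock space, $\delta_p=E_{p0}-E_{0p}$, where $E_{lp}$ is the differential second quantization of a matrix unit. We have $E_{p0}^*=E_{0p}$ and $[E_{0p},E_{p0}]=E_{00}-E_{pp}$. So if a vector has $l$ letters of type $0$ and none of type $p$, then $\delta_p$ multiplies its squared norm by $l$. For $F\in W^*(S)$ smooth under $O(5)$, this gives
\[
\|\delta_4\delta_3\delta_2\delta_1F\|_2^2=\sum_\nu\nu(\nu-1)(\nu-2)(\nu-3)\|F_\nu\|_2^2 .
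\]
By \eqref{boz} and the Cauchy--Schwarz inequality,
\begin{equation}\label{sobolev}
\|F\|\leq C\big(\|F\|_2+\|\delta_4\delta_3\delta_2\delta_1F\|_2\big).
\end{equation}

Next let $v\in W^*(S)$, let $p\geq1$, and let $u$ belong to the algebra generated by the $S^{(l)}$ with $l\neq p$. By the $q$--Wick formula, the conditional expectation of $S^{(p)}_jvv^*S^{(p)}_j$ onto that algebra is $\sum_\nu q^\nu(vv^*)_\nu$. By \eqref{boz} and duality, $\|(vv^*)_\nu\|\leq C_q^2(\nu+1)^2\|v\|_2^2$. Hence
\begin{equation}\label{product}
\|uS_j^{(p)}v\|_2\leq C\|u\|_2\|v\|_2 .
\end{equation}

By \eqref{G}, the $X_i$, and hence the entries of $R=R_\eta(L)$, are norm smooth under $O(5)$. Expand $\delta_4\delta_3\delta_2\delta_1R$ using the Leibniz rule and $\delta_pR=-R\,\delta_p(R^{-1})\,R$. Each entry becomes an absolutely convergent sum of terms
\[
v_0S^{(p_1)}_{j_1}v_1\cdots S^{(p_4)}_{j_4}v_4,\qquad\{p_1,\dots,p_4\}=\{1,\dots,4\}.
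\]
Here each $v_l$ is a product of scalars, monomials in $S$ and at most one entry of $R$. By \eqref{G}, the sum of the products $\prod_l\|v_l\|_2$ is at most $C(1+\|R\|_2)^5$. Applying \eqref{product} four times and then \eqref{sobolev}, we get
\[
\|R_\eta(L)\|\leq C(1+\|R_\eta(L)\|_2)^5\leq C\big(1+\sqrt2\,\|L(X)^{-1}\|_2\big)^5,
\]
with $C$ independent of $\eta$. Now let $\eta\searrow0$.
\end{proof}

\begin{thm}\label{B}
Let $X$ be a $q$--Gaussian system, $-1<q<1$, or more generally a tuple with analytic conjugate variables that satisfies \eqref{G}. Then
\[
\supp(\mu_T)=\sigma(T)
\]
for every rational $T\in M_m(\CM)$, and in particular for every square matrix of polynomials in $X$.
\end{thm}

\begin{proof}
Let $\lambda\notin\supp(\mu_T)\cup\CF$. By Propositions~\ref{blocks} and \ref{bounded}, all diagonal blocks of $N_\lambda(X)$ are invertible. Hence so is $N_\lambda(X)$, and $\lambda\notin\sigma(T)$ by \eqref{schur2}.

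Any $\lambda_0\in\sigma(T)\setminus\supp(\mu_T)$ would therefore be an isolated point of $\sigma(T)$. The range projection $p\neq0$ of its Riesz idempotent is $T$--invariant, and $pTp$ has spectrum $\{\lambda_0\}$ in the corner algebra. By \cite[Proposition~2.24]{HS1}, $\mu_T$ then has an atom at $\lambda_0$, a contradiction.
\end{proof}

Finally, let $c_j=(S_{2j-1}+\i S_{2j})/\sqrt2$, $1\leq j\leq l$, be a $q$--circular system. For $q\neq0$ these operators are not $R$--diagonal, but the single ring phenomenon persists.

\begin{cor}
Let $T=P(c_1,\dots,c_l)$, where $P$ is a polynomial without adjoints. Then $\supp(\mu_T)$ is connected and contains $P(0)$. If $P$ is homogeneous of positive degree, then $\supp(\mu_T)$ is the closed disc with centre $0$ and radius $\lim\|T^n\|_2^{1/n}$. In particular,
\[
\supp(\mu_{c_1})=\{\lambda\in\C\,|\,|\lambda|\leq(1-q)^{-1/2}\}.
\]
\end{cor}

\begin{proof}
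Extend $c=(c_j)$ to a $q$--circular system $(c,c')$. By orthogonal invariance, $xc+yc'$ has the same $*$--distribution as $(|x|^2+|y|^2)^{1/2}c$ for all $x,y\in\C$.

Let $\lambda\notin\sigma(T)$. The function $x\mapsto\log\Delta(P(xc)-\lambda)$ is subharmonic and radial. So it equals $\varphi(\log|x|)$, where $\varphi$ is convex and non--decreasing, with limit $\log|P(0)-\lambda|$ at $-\infty$. For small $y$ the operator $P(c+yc')-\lambda$ is invertible, so
\[
y\mapsto\log\Delta(P(c+yc')-\lambda)=\varphi\big(\tfrac12\log(1+|y|^2)\big)
\]
is harmonic near $0$. Being radial, it is constant there. Thus $\varphi$ is constant on some interval $[0,\eps)$, and hence on $(-\infty,\eps)$. We conclude that
\[
\log\Delta(T-\lambda)=\log|P(0)-\lambda|,\qquad\lambda\notin\sigma(T).
\]
The left--hand side is finite, so $P(0)\in\sigma(T)$.

Suppose that $\sigma(T)$ is the disjoint union of compact sets $\Sigma_1\ni P(0)$ and $\Sigma_2$. Take $\chi\in C_c^\infty(\C)$ equal to $0$ near $\Sigma_1$ and to $1$ near $\Sigma_2$. Then
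\[
\mu_T(\Sigma_2)=\frac1{2\pi}\int_\C\nabla^2\chi(\lambda)\log|P(0)-\lambda|\,\d\lambda=\chi(P(0))=0 .
\]
By Theorem~\ref{B}, $\Sigma_2$ is empty, so $\supp(\mu_T)=\sigma(T)$ is connected.

For homogeneous $P$, this set is also invariant under rotations and contains $0$. It is therefore a disc, whose radius is given by Corollary~\ref{radius}. The last formula follows from $\|c_1^n\|_2^2=\prod_{j=1}^n\frac{1-q^j}{1-q}$.
\end{proof}

\end{document}
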